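\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Eb}{\overline{\mathbf{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\mathsf{e}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\tperc}{T_{\mathrm{perc}}}
\newcommand{\lc}{\lambda_{\mathrm{c}}}
\newcommand{\eps}{\epsilon}
\newcommand{\topic}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\smallskip\noindent}
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1}\ }

\begin{document}

\title{Mobile Geometric Graphs: Second-Order Asymptotics\\ for the Percolation Time}
\author{Claude}
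\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{mobile geometric graph}, the nodes of a Poisson point process follow independent Brownian motions and communicate whenever they are close. The \emph{percolation time} is the first step at which a given target, fixed or Brownian, belongs to the infinite component. Sinclair and Stauffer bounded its tail by $\exp(-\Omega(t^{d/(d+2)}))$ and conjectured that the tail is exponential for $d\ge3$. Peres, Sinclair, Sousi and Stauffer later came within a power of $\log t$ in the exponent. We determine the tail to second order, for every $d\ge3$ and every supercritical intensity~$\lambda$. It is asymptotic to a constant times $e^{-\gamma t}$ for $d\ge5$, equals $t^{-\kappa_4+o(1)}e^{-\gamma t}$ for $d=4$, and equals $\exp(-\gamma t-(\kappa_3+o(1))\sqrt t)$ for $d=3$. Here $\gamma=\gamma(\lambda)$ is positive, and $\kappa_3$ and $\kappa_4$ are explicit multiples of $\lambda\gamma'(\lambda+)^2$.
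\end{abstract}

%######################################################################
\section{Introduction}

A wireless network with moving nodes can be useful without ever being connected. If the nodes are dense enough to form a giant component, a node that is cut off can wait until the motion brings that component within range. This paper is about how long the wait can be.

We use the \emph{mobile geometric graph} (MGG) model of Sinclair and Stauffer~\cite{SS}, a discrete-time version of the dynamic Boolean model~\cite{BMW}. At time~$0$ the nodes form a Poisson point process of intensity~$\lambda$ in~$\R^d$. They then perform independent Brownian motions, with variance $s^2>0$ per coordinate and unit of time. At each integer time, two nodes are joined if they are within distance~$r$, where $r$ is the radius of a ball of unit volume. When $\lambda$ exceeds the percolation threshold $\lc=\lc(d)$, each of these graphs almost surely has an infinite component.

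We add a \emph{target}, which starts at the origin and performs an independent Brownian motion with variance $\sigma^2\ge0$. Thus $\sigma=0$ gives a fixed target, and $\sigma=s$ gives one that moves like the other nodes. The \emph{percolation time} $\tperc$ is the first integer time $i\ge0$ at which the target lies in an infinite component.

The main theorem of~\cite{SS} states that $\PP[\tperc\ge t]\le\exp(-ct^{d/(d+2)})$ for $\lambda>\lc$ and large~$t$. That paper conjectures that the true order of the exponent is $t/\log t$ for $d=2$ and $t$ for $d\ge3$. The best published bound known to us is $\exp(-ct/\log^{3+6/d}t)$, due to Peres, Sinclair, Sousi and Stauffer~\cite{PSSS}.

\subsubsection*{Results}
{\bf The exponential rate.}\ \ Our starting point is that the tail has an exponential rate, and that this rate is regular as a function of the intensity (see Section~\ref{sec:rate}).

\begin{theorem}\label{thm:rate}
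Let $d\ge3$, $s>0$ and $\sigma\ge0$. For every $\lambda>\lc$ there is $\gamma=\gamma(\lambda)\in(0,\infty)$ such that $\PP[\tperc\ge t]\le e^{-\gamma t}$ for all integers $t\ge0$, and $\PP[\tperc\ge t]=e^{-\gamma t+o(t)}$. The right derivative $q=\gamma'(\lambda+)$ exists and lies in $(0,\infty)$.
\end{theorem}

This confirms the conjecture for $d\ge3$. The upper bound also covers the continuous-time percolation time studied in~\cite{PSSS}, which is at most~$\tperc$.

\par\medskip\noindent
{\bf The second-order term.}\ \ Our main result identifies the $o(t)$ term (see Sections~\ref{sec:pivotal}--\ref{sec:upper}).

\begin{theorem}\label{thm:main}
Let $d\ge3$, $s>0$, $\sigma\ge0$ and $\lambda>\lc$, and let $\gamma$ and $q$ be as above. As $t\to\infty$ through the integers,
\[
\PP[\tperc\ge t]=
\begin{cases}
\exp\Big(-\gamma t-\Big(\dfrac{4\lambda q^2}{(2\pi s^2)^{3/2}}+o(1)\Big)\sqrt t\Big), & d=3,\\[3mm]
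\exp\Big(-\gamma t-\Big(\dfrac{\lambda q^2}{(2\pi s^2)^{2}}+o(1)\Big)\log t\Big), & d=4,\\[3mm]
(\kappa+o(1))\,e^{-\gamma t}, & d\ge5,
\end{cases}
\]
where $\kappa=\kappa(d,\lambda,s,\sigma)\in(0,1]$.
\end{theorem}

The theorem holds at every supercritical intensity, whether or not $\gamma$ is differentiable there. In dimensions three and four, the geometry of percolation and the motion of the target affect the correction only through the function~$\gamma$. We have no closed formula for $\gamma$ or~$\kappa$, and we do not treat the plane.

The proof has to overcome three difficulties. First, membership of the infinite component is not a local property. We show, in operator norm, that large finite components are too costly to matter (Proposition~\ref{pro:large}). Second, percolation is a collective effect, so there is no exact formula for the tail. We work instead with \emph{pivotal} trajectories, any one of which would connect the target to a large distance if it were added. Cutting the time axis in two costs at most the mass of the trajectories that are pivotal on both sides, and this gives the lower bound on the tail. For the upper bound we test the transfer operator on configurations that are slightly thinned over a wide region around the target. Third, the target may wander out of this region. For $d=3$ we make the region follow it. For $d=4$ we prove that the conditioned target is subdiffusive (Proposition~\ref{pro:sub}).

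\subsubsection*{Related work}
Both \cite{SS} and \cite{PSSS} couple the nodes in dense cells with a fresh Poisson process, and we use a simple form of that idea in Section~\ref{sec:rate}. Peres, Sousi and Stauffer~\cite{PSS} found the order of the exponent, for $d\ge3$, for the time until the target is isolated. Srinivasan, Dhara and Honnappa~\cite{SDH} recently proved stretched exponential bounds on the percolation time for interacting nodes on a manifold.

The model for Theorem~\ref{thm:main} is the time until some node comes within range of a fixed target. In continuous time its tail is $\exp(-\lambda\E|W_t|)$, where $W_t$ is a Wiener sausage; see~\cite{PSSS}. The expansions of $\E|W_t|$ by Spitzer~\cite{Spitzer}, Getoor~\cite{Getoor} and Le~Gall~\cite{LeGall} have the same form as our exponent, with the capacity of a ball in the role of~$q$. Exponential rates for a random walk among moving traps were obtained by Drewitz, G\"artner, Ram\'irez and Sun~\cite{DGRS}.

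The closest work on collective events concerns \emph{local} patterns at a \emph{fixed} location. Asselah and Dai~Pra~\cite{AD} obtained purely exponential tails for special patterns in the symmetric exclusion process in high dimensions. Asselah and Ferrari~\cite{AF} did so for asymmetric independent walks at low density. They also observed that, for symmetric walks, the conditioned laws have densities bounded in $L^2$ when $d\ge5$.

Among our tools, the exploration of successive slabs goes back to Chayes, Chayes and Newman~\cite{CCN}. The martingale arguments in dimension four adapt ideas of Kipnis and Varadhan~\cite{KV} and of Lyons and Zheng~\cite{LZ}.

%######################################################################
\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge3$ and $\lambda$ ranges over a fixed compact subinterval of $(\lc,\infty)$. Constants $c,C>0$ may change from line to line. Unless we say otherwise, they depend only on this interval and on $d,s,\sigma$. The position of the target at time $u$ is~$g_u$. The standard results that we quote are stated in the Appendix.

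\topic{Trajectories}%
Let $p_u$ denote both the centered Gaussian density of variance $s^2u$ and convolution with it. Define the increasing concave function
\begin{equation}\label{eq:Psi}
\Psi(t)=\sum_{u\ge1}\min\{u,t\}\,p_u(0),
\qquad\text{so that}\qquad
\Psi(t)=\sum_{1\le i\le t<j}p_{j-i}(0)\quad\text{for integer }t.
\end{equation}
Then $\Psi(t)\sim4(2\pi s^2)^{-3/2}\sqrt t$ for $d=3$, $\Psi(t)\sim(2\pi s^2)^{-2}\log t$ for $d=4$, and $\Psi$ is bounded for $d\ge5$.

The trajectories $w=(w_u)$ of the nodes form a Poisson process of intensity $\lambda\mu$. Under $\mu$, each $w_u$ has Lebesgue distribution, and given $w_u$ the past and the future are independent Gaussian walks. In particular,
\begin{equation}\label{eq:two}
\mu(w_i\in D,\ w_j\in D')\le|D|\,|D'|\,p_{|j-i|}(0)\qquad(i\ne j).
\end{equation}

\topic{Second quantization}%
Let $\pi$ be the law of a Poisson process of intensity $\lambda$ on $\R^d$. For $h\in L^1\cap L^\infty$ put
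\[
\ev_h(\omega)=e^{-\lambda\int h}\prod_{x\in\omega}(1+h(x)).
\]
These functions span a dense subspace of $L^2(\pi)$, and $\langle\ev_h,\ev_{h'}\rangle=e^{\lambda\langle h,h'\rangle}$. If $h\ge-1$, then $\ev_h$ is the density of the Poisson process of intensity $\lambda(1+h)$.

The chaos decomposition identifies $L^2(\pi)$ with the symmetric Fock space over $L^2(\R^d)$; see~\cite[Chapter~18]{LP} and~\cite{Par}. A contraction $b$ of $L^2(\R^d)$ induces the contraction $\Gamma(b)=\bigoplus_nb^{\otimes n}$, which satisfies $\Gamma(b)\ev_h=\ev_{bh}$. If $0\le b\le b'\le1$ as operators, then $0\le\Gamma(b)\le\Gamma(b')$. When $b$ is a symmetric sub-Markov kernel, $\Gamma(b)$ is a Markov operator: each node independently moves or is killed according to~$b$, and new nodes are added with intensity $\lambda(1-b1)$.

\topic{The graph seen from the target}%
Let $X_u$ be the configuration of nodes at time $u$, translated by $-g_u$. This is a Markov chain, reversible for~$\pi$. Its transition operator is $P=\Gamma(p_1)U$, where $U$ averages over a Gaussian translation of variance~$\sigma^2$. Halving both variances gives a self-adjoint Markov operator $S$ with $S^2=P$. Since $0\le U\le1$ and $U$ commutes with $\Gamma(p_1)$, we have $0\le P\le\Gamma(p_1)$. For an event $E$ put
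\[
K_E=S\one_ES,\qquad\text{so that}\qquad\|K_E\|=\|\one_EP\one_E\|.
\]
Suppose that $J$ is an orthogonal projection of $L^2(\R^d)$ with $\frac{s^2}2\|\nabla f\|^2\ge a\|Jf\|^2$ for all~$f$. Since $e^{-x}\le(1+x)^{-1}$ and inversion reverses the order of positive operators, $p_1\le(1+aJ)^{-1}$. Hence
\begin{equation}\label{eq:compare}
\|K_E\|\le\|\one_E\,\Gamma(1-\eta J)\,\one_E\|,\qquad\eta=a/(1+a).
\end{equation}

Add a node at the origin to a configuration $\omega$, and let $\rad(\omega)$ be the supremum of $\|x\|_\infty$ over its component. Put $A=\{\rad<\infty\}$ and $A_R=\{\rad\le R\}$. Both events are decreasing, and $A_R$ depends only on the nodes in $[-R-r,R+r]^d$. By stationarity,
\[
Z_t:=\PP[\tperc\ge t]=\PP[X_1,\dots,X_t\in A]=\langle1,K_A^t1\rangle .
\]
Define $Z_t^R$ in the same way from $A_R$.

\begin{lemma}\label{lem:spectral}
Let $K\ne0$ be a bounded positive semidefinite operator on $L^2$ of a probability space that preserves nonnegative functions. Then $\|K\|^{-t}\langle1,K^t1\rangle$ is nonincreasing in $t$, and $\langle1,K^t1\rangle^{1/t}\to\|K\|$.
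\end{lemma}
\begin{proof}
The spectral theorem gives the monotonicity and the existence of a limit $\rho_*\le\|K\|$. For bounded $f$ we have $\langle f,K^tf\rangle\le\|f\|_\infty^2\langle1,K^t1\rangle$, so the spectral measure of $f$ is supported in $[0,\rho_*]$. Such $f$ are dense.
\end{proof}

We write $\rho=e^{-\gamma}=\|K_A\|$ and $\rho_R=e^{-\gamma_R}=\|K_{A_R}\|$. Note that $\rho\ge\rho_R\ge\pi(A_R)\ge e^{-\lambda}$. By the lemma,
\[
\Delta(t):=-\log Z_t-\gamma t
\]
is nonnegative, nondecreasing and $o(t)$. Theorem~\ref{thm:main} says that $\Delta$ is bounded for $d\ge5$, and that $\Delta(t)\sim\lambda q^2\Psi(t)$ for $d=3,4$.

%######################################################################
\section{The exponential rate}\label{sec:rate}

Theorem~\ref{thm:rate} rests on the following estimate, which we prove at the end of the section.

\begin{proposition}\label{pro:large}
For all $R\ge1$ we have $\|K_{A\setminus A_R}\|\le Ce^{-cR^{1/4}}$.
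\end{proposition}

Since $K_A=K_{A_R}+K_{A\setminus A_R}$, it follows that
\begin{equation}\label{eq:gammaR}
0\le\gamma_R-\gamma\le Ce^{-cR^{1/4}}.
\end{equation}

\begin{lemma}\label{lem:positive}
We have $\gamma>0$.
\end{lemma}
\begin{proof}
Let $D=[-R-r,R+r]^d$. As $d\ge3$, the H\"older and Sobolev inequalities give $\int_Df^2\le CR^2\|\nabla f\|^2$. So \eqref{eq:compare} applies with $J=\one_D$ and $\eta=c/R^2$. On the part of Fock space with $k$ arguments in $D$, the operator $\Gamma(1-\eta J)$ is multiplication by $(1-\eta)^k$. Hence
\[
\Gamma(1-\eta J)\le1-\eta+\eta\,\Gamma(1-J).
\]
Now $\Gamma(1-J)$ is the conditional expectation given the nodes outside~$D$. If $f$ vanishes off $A_R$, Cauchy--Schwarz gives $\|\Gamma(1-J)f\|^2\le\pi(A_R)\|f\|^2\le\pi(A)\|f\|^2$. Therefore
\[
\rho\le1-cR^{-2}(1-\pi(A))+Ce^{-cR^{1/4}}.
\]
This is less than $1$ for large $R$, because $\pi(A)<1$.
\end{proof}

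The next lemma completes the proof of Theorem~\ref{thm:rate}. Write $\mathsf s(x,y)=(\gamma(y)-\gamma(x))/(y-x)$.

\begin{lemma}\label{lem:slope}
For each $\lambda_*>\lc$ there is $q\in(0,\infty)$ such that $\mathsf s(x,y)\to q$ as $x,y\to\lambda_*$ with $\lambda_*\le x<y$.
\end{lemma}
\begin{proof}
Given $g$, the event defining $Z_t^R$ depends on a set of trajectories of $\mu$-measure at most $m=t(2R+2r)^d$. So $e^{\lambda m}Z_t^R$ is a power series in $\lambda$ with nonnegative coefficients, and its logarithm $\Phi$ is convex in $\log\lambda$. As $Z_t^R$ decreases in $\lambda$, we get $\Phi''\ge-\Phi'/\lambda\ge-m/\lambda$. Dividing by $t$ and letting $t\to\infty$ shows that $\gamma_R(\lambda)-CR^d\lambda^2$ is concave.

By \eqref{eq:gammaR}, $\gamma$ is continuous. Taking $R=(z-x)^{-1/(2d)}$, we also see that on an interval $[x,z]$ of length at most $1$, the function $\gamma$ lies above its chord minus $C(z-x)^{3/2}$. Hence, for $x<y<z$,
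\begin{equation}\label{eq:slopes}
\mathsf s(x,y)\ge\mathsf s(x,z)-C\sqrt{z-x},\qquad\mathsf s(y,z)\le\mathsf s(x,z)+C\sqrt{z-x}.
\end{equation}
Indeed, the first bound is immediate if $y\ge(x+z)/2$, and follows in general by halving the interval repeatedly. The second is symmetric.

The first bound shows that $q=\lim_{y\downarrow\lambda_*}\mathsf s(\lambda_*,y)$ exists in $(-\infty,\infty]$. The second, with $x<y=\lambda_*$, shows that $q$ is finite. Now let $x,y\to\lambda_*$ as in the statement. The second bound gives $\limsup\mathsf s(x,y)\le q$. The first bound and continuity give $\liminf\mathsf s(x,y)\ge\mathsf s(\lambda_*,z)-C\sqrt{z-\lambda_*}$ for each $z>\lambda_*$ close to $\lambda_*$, and we let $z\downarrow\lambda_*$.

It remains to show that $q>0$. Let $Z_t(\lambda\mid g)$ be the conditional value of $Z_t$ given~$g$, and let $\gamma_0$ be the rate for $\sigma=0$. Then $Z_t(\lambda\mid g)\le e^{-\gamma_0(\lambda)t}$, because it has the form $\langle1,K_1\cdots K_t1\rangle$ with each $K_u$ a translate of the operator $K_A$ for $\sigma=0$.

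For integers $m>k$, split a process of intensity $m\lambda/k$ into $m$ independent parts of intensity $\lambda/k$. If the whole process satisfies a decreasing event, then so does each of the $m$ unions of $k$ cyclically consecutive parts. Finner's inequality therefore gives
\[
Z_t(m\lambda/k\mid g)\le Z_t(\lambda\mid g)^{m/k}\le Z_t(\lambda\mid g)\,e^{-\gamma_0(\lambda)t(m/k-1)}.
\]
(The first step is a form of a classical inequality of reliability theory; see~\cite[Section~2.5]{Grimmett}.) Averaging over $g$ yields $q\ge\gamma_0(\lambda_*)/\lambda_*>0$.
\end{proof}

\subsubsection*{Proof of Proposition~\ref{pro:large}}
By summing over dyadic scales, it is enough to bound $\|K_E\|$ for $E=\{R<\rad\le2R\}$ and large~$R$. Fix $\lc<\lambda_0<\lambda_1<\lambda_2<\lambda_3$, all below our interval of intensities. Tessellate $\R^d$ into cells of side $\ell=\lceil R^{1/4}\rceil$. Call a cell \emph{relevant} if it meets $[-3R,3R]^d$, and \emph{sparse} if it has fewer than $\lambda_3\ell^d$ nodes. Let $L$ be the event that some relevant cell is sparse. We bound $\|K_L\|$ and $\|K_{E\setminus L}\|$ separately.

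\step{Sparse cells.}
For a cell $D$, apply \eqref{eq:compare} with $J=\one_D$ and $\eta=c/\ell^2$. The operator $\Gamma(1-\eta J)$ deletes each node in $D$ with probability $\eta$ and adds new ones with intensity $\eta\lambda$. Let $N$ be the number of nodes in $D$, and fix $z<1$ such that $\lambda_3/z$ is still below our interval. When $D$ is sparse,
\[
z^{-N}\,\Gamma(1-\eta J)z^N=\Big(1+\eta\,\frac{1-z}z\Big)^Ne^{-\eta\lambda\ell^d(1-z)}\le e^{-c\eta\ell^d}.
\]
The Schur test and a sum over cells give $\|K_L\|\le CR^de^{-c\ell^{d-2}}\le Ce^{-cR^{1/4}}$.

\step{Dense cells.}
Let $1-J$ be the operator that averages a function over each cell. By the Poincar\'e inequality, \eqref{eq:compare} applies with $\eta=c/\ell^2$. The operator $T=\Gamma(1-\eta J)$ moves each node, with probability $\eta$, to a uniform point of its own cell. Choose $k\le C\ell^2$ with $(1-(1-\eta)^k)\lambda_3$ larger than $\lambda_2$ by a constant. We claim that
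\begin{equation}\label{eq:slabclaim}
T^k\one_E(\omega)\le e^{-cR/\ell}\qquad\text{for all }\omega\notin L.
\end{equation}
For a unit vector $f$ vanishing off $E\setminus L$, Jensen's inequality for the spectral measure and the Schur test then give $\langle f,Tf\rangle^k\le\langle f,T^kf\rangle\le e^{-cR/\ell}$. Thus $\|K_{E\setminus L}\|\le e^{-cR/\ell^3}$, which is the bound we need.

To prove \eqref{eq:slabclaim}, apply $T^k$ to $\omega$. The resulting configurations in different cells are independent. At the cost of a factor $2d$, we may suppose that the component of the origin has a node with $x_1>R$. Let $\mathcal C_j$ be the component of the origin formed by the nodes in $\{x_1<j\ell\}$. Let $E_j$ be the event that $\mathcal C_j$ lies in $[-2R,2R]^d$ and has a node with $x_1\ge j\ell-r$. Then $E_j$ must hold for all $1\le j\le R/\ell$. So it suffices to show that $E_{j+1}$ fails with probability at least $c$, whatever the configuration in $\{x_1<j\ell\}$.

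Consider the slab $\Sigma=\{j\ell\le x_1<(j+1)\ell\}$. With probability $1-o(1)$ as $R\to\infty$, at least $\lceil\lambda_2\ell^d\rceil$ nodes have been moved in each relevant cell of~$\Sigma$. Select exactly that many in each such cell, without looking at their new positions, and call them \emph{fresh}. Reveal all the other nodes of~$\Sigma$. Let $\mathcal C$ be the component of the origin formed by the nodes revealed so far. If $\mathcal C$ leaves $[-2R,2R]^d$, then $E_{j+1}$ fails. Otherwise let $W$ be the set of points of $\Sigma$ within distance $r$ of $\mathcal C$, and put $v=\frac14\min\{1,1/\lambda_2\}$.

Suppose first that $|W|\le v$. Then $\mathcal C$ has no node in $\Sigma$, since such a node would give $|W|\ge1/2$. With probability at least $1/2$ no fresh node lands in $W$, and then $E_{j+1}$ fails.

Suppose now that $|W|>v$. With probability $1-o(1)$, the fresh nodes can be coupled to contain the restriction to the relevant cells of a Poisson process of intensity $\lambda_1$ on~$\Sigma$. Split this process into parts of intensities $\lambda_1-\lambda_0$ and $\lambda_0$. The first has a node in $W$ with probability at least $1-e^{-(\lambda_1-\lambda_0)v}$. By Lemma~\ref{lem:slab}, the second joins this node to infinity with probability at least~$c$. In that case $\mathcal C_{j+1}$ leaves $[-2R,2R]^d$, and again $E_{j+1}$ fails.\qed

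%######################################################################
\section{Pivotal trajectories}\label{sec:pivotal}

This section prepares both halves of Theorem~\ref{thm:main}. From now on $t$ is large, and
\[
R=e^{\sqrt{\log t}},\qquad D_u=g_u+[-R-r,R+r]^d,\qquad V=|D_u|.
\]
Thus $R$ and $V$ are $t^{o(1)}$ and exceed every power of $\log t$. Let $\rad_u=\rad(X_u)$, and let $F$ be the event that $\rad_u\le R$ for all $1\le u\le t$. We say that a trajectory \emph{visits} at time $u$ if $w_u\in D_u$. Given $g$, the event $F$ depends only on the visits. For an interval $I$ of times, \eqref{eq:Psi} and \eqref{eq:two} give
\begin{equation}\label{eq:cross}
\mu(w\text{ visits during $I$ and also after $I$})\le V^2\Psi(|I|).
\end{equation}
The same holds with ``before'' in place of ``after''.

\begin{lemma}\label{lem:truncate}
Uniformly in $\lambda$, we have $\Delta(t)\le C\Psi(t)\log^{10d}t$ and
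\[
-\log\PP[F]=\gamma t+\Delta(t)+o(\Psi(t)).
\]
\end{lemma}
\begin{proof}
In this paragraph let $R$ be arbitrary. Given $g$, delete the trajectories that visit both in $[1,t]$ and in $(t,t+t']$. The constraints on these two intervals become independent. By \eqref{eq:cross}, the probability of each grows by a factor of at most $e^{\lambda V^2\Psi(t)}$. Their conditional probabilities given $g$ depend on disjoint sets of increments of~$g$. Hence
\[
Z^R_{t+t'}\le Z_t^RZ_{t'}^Re^{2\lambda V^2\Psi(t)},
\]
and by iteration $\rho_R^t\le Z_t^Re^{2\lambda V^2\Psi(t)}$. Taking $R=\log^5t$ and using \eqref{eq:gammaR} proves the first claim.

Now let $R=e^{\sqrt{\log t}}$ again, and put $k=\lceil\Psi(t)R^{-1/6}\rceil$. Split $Z_t$ according to the set $I$ of times at which $A\setminus A_R$ holds. By Proposition~\ref{pro:large}, the sets with $|I|\ge k$ contribute at most
\[
\sum_{j\ge k}t^j\rho^{t-j}\big(Ce^{-cR^{1/4}}\big)^j\le\rho^te^{-kR^{1/5}},
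\]
which is $o(Z_t)$ by the first claim. By Harris's inequality, applied given $g$, any other set contributes at most $\pi(A_R)^{-|I|}\PP[F]$. Therefore $(1-o(1))Z_t\le(Ct)^{k-1}\PP[F]$. Since $(k-1)\log(Ct)=o(\Psi(t))$ and $\PP[F]\le Z_t$, the second claim follows.
\end{proof}

On $F$, call a point \emph{pivotal at time $u$} if inserting a node there would make $\rad_u>R$. Such points are within distance $r$ of the target's component, so they lie in a cube of volume
\[
v_u=(2\rad_u+2r)^d\le V.
\]
A trajectory $w$ is pivotal at time $u$ if $w_u$ is. Let $\Piv$ be the set of trajectories that are pivotal at some time in $[1,t]$. Let $Q(I)$ be the $\mu$-measure of those pivotal at some time in~$I$. Let $Q_u^-$ and $Q_u^+$ be the $\mu$-measures of those whose first, respectively last, pivotal time is~$u$. Then
\begin{equation}\label{eq:Q}
Q_u^\pm\le v_u,\qquad\sum_uQ_u^\pm=\mu(\Piv),\qquad Q(I)-V^2\Psi(|I|)\le\sum_{u\in I}Q_u^\pm\le Q(I).
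\end{equation}
We write $Q_u^\pm(dy)$ for the corresponding distribution of $w_u$, a measure on $D_u$ of total mass $Q_u^\pm$. The event that $u$ is the last pivotal time does not involve the positions before time~$u$. So, for $i\le u$,
\begin{equation}\label{eq:last}
\int f(w_i)\,\one\{u\text{ is the last pivotal time}\}\,d\mu=\int(p_{u-i}f)(y)\,Q_u^+(dy).
\end{equation}
The symmetric formula holds for $Q_u^-$ and $i\ge u$.

\begin{lemma}\label{lem:add}
Fix $g$ and a configuration of trajectories in $F$. Add an independent Poisson process of trajectories with intensity $\nu$; each added trajectory may be present at only some of the times. The probability that $F$ still holds lies between
\[
\exp\Big(-\nu(\Piv)-\sum_u\nu(w\text{ visits at time }u)^2\Big)\qquad\text{and}\qquad\exp(-\nu(\Piv)).
\]
The same is true if the radius $R$ is allowed to depend on~$u$.
\end{lemma}
\begin{proof}
It is necessary that no pivotal trajectory be added. Given this, it is sufficient that at most one added trajectory visit at each time. Apply Harris's inequality to these $t$ decreasing events, and use $e^{-m}(1+m)\ge e^{-m^2}$.
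\end{proof}

The next lemma shows that, given $F$, the components are small on average and pivotal trajectories accumulate at a rate of at least about~$q$. Put $\ell_0=\Psi(t)V^{11}$.

\begin{lemma}\label{lem:good}
For large $t$ there is an event $G\subseteq F$, with $\PP[F\setminus G]\le\rho^te^{-R\Psi(t)}$, on which every interval $I\subseteq[1,t]$ with $|I|\ge\ell_0$ satisfies
\begin{equation}\label{eq:moments}
\sum_{u\in I}v_u^{10}\le C|I|.
\end{equation}
Moreover, let $\lambda_*>\lc$, $q=\gamma'(\lambda_*+)$ and $\eps>0$. There is $\delta_0>0$ such that, for large $t$ and all $\lambda\in[\lambda_*,\lambda_*+\delta_0]$, we may also require these intervals to satisfy
\begin{equation}\label{eq:charge}
\sum_{u\in I}Q_u^\pm\ge(q-\eps)|I|.
\end{equation}
\end{lemma}
\begin{proof}
We bound the probability that $F$ holds and a given interval $I$ fails by $\rho^te^{-V\Psi(t)}$. A union bound over the intervals then finishes the proof.

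Let $v=(2\rad+2r)^d$ and $\beta=V^{-10}$. Summing Proposition~\ref{pro:large} over $R$ gives $\|S\one_Av^{10}S\|\le C$. Also $\one_{A_R}e^{\beta v^{10}}\le\one_A(1+2\beta v^{10})$. Multiplying operator norms, we get
\[
\E\Big[\one_F\exp\Big(\beta\sum_{u\in I}v_u^{10}\Big)\Big]\le\rho^te^{C\beta|I|}.
\]
As $\beta|I|\ge V\Psi(t)$, Markov's inequality gives the bound for \eqref{eq:moments}.

For \eqref{eq:charge}, add nodes of a second type with intensity $\delta=V^{-3}$, and count them only at the times in~$I$. On the space of two-type configurations, each time contributes one of two operators, according to whether the second type is counted. By Lemma~\ref{lem:spectral}, their norms are $\rho(\lambda+\delta)$ and $\rho(\lambda)$. So Lemma~\ref{lem:add} gives
\[
\E\big[\one_Fe^{-\delta Q(I)}\big]\le e^{\delta^2V^2|I|}\rho(\lambda+\delta)^{|I|}\rho(\lambda)^{t-|I|}\le\rho^te^{-(q-\eps/4)\delta|I|},
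\]
where we used Lemma~\ref{lem:slope} in the last step. Hence
\[
\PP\big[F,\ Q(I)\le(q-\eps/2)|I|\big]\le\rho^te^{-\eps\delta|I|/4},
\]
which is small enough. We conclude by \eqref{eq:Q}, since $V^2\Psi(|I|)=o(|I|)$.
\end{proof}

By Lemma~\ref{lem:truncate}, the probability of $F\setminus G$ given $F$ decays faster than any power of~$t$.

%######################################################################
\section{Lower bound on the tail}\label{sec:lower}

Here we prove the following half of Theorem~\ref{thm:main}. Since $\Delta$ is monotone, part~(i) settles the case $d\ge5$.

\begin{proposition}\label{pro:lower}
{\rm(i)} For all $d\ge3$ we have $\Delta(t)\le C\Psi(t)$, uniformly in $\lambda$.

{\rm(ii)} For $d=3,4$ we have $\limsup_{t\to\infty}\Delta(t)/\Psi(t)\le\lambda q^2$.
\end{proposition}

We compare $Z_t$ with $Z_aZ_{t-a}$ for a well-chosen time $a$. Fix $\eps\in(0,1/6]$ and a large constant~$M$, and let $\mathcal I$ be the set of integers $a$ with $|a-t/2|\le\eps t$. For $a\in\mathcal I$ define $R_u^a\le R$ by
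\[
(2R_u^a+2r)^d=\min\big\{V,\ M(1+|u-a|)^{1/10}\big\}.
\]
Let $F^a\subseteq F$ be the event that $\rad_u\le R_u^a$ for all $1\le u\le t$. On $F^a$, let $B_a$ be the $\mu$-measure of the trajectories that are pivotal for $F^a$ both at some time $\le a$ and at some time $>a$.

\begin{lemma}\label{lem:cut}
We have $Z_aZ_{t-a}\ge e^{-\Upsilon}\,\E[\one_{F^a}e^{-\lambda B_a}]$, where $\Upsilon=CM^4t^{2/5}$ for $d=3$ and $\Upsilon=CM^4$ for $d\ge4$.
\end{lemma}
\begin{proof}
In this proof, visits and pivotality refer to the radii $R_u^a$. Fix $g$, and write $F^a=F_-\cap F_+$ for the constraints up to and after time~$a$. Call a trajectory \emph{crossing} if it visits on both sides of the cut. Let $\mu_\times$ be the restriction of $\mu$ to the crossing trajectories. Write the full configuration as $\omega=\omega_0+\omega_\times$, where $\omega_\times$ is the crossing part.

Replace $\omega_\times$ by two independent copies, one present only up to time $a$ and the other only afterwards. In the new system $F_-$ and $F_+$ are independent, so $F^a$ has probability $\PP[F_-\mid g]\,\PP[F_+\mid g]$. Given $\omega_0\in F^a$, the two copies together have pivotal intensity $\lambda\mu_\times(\Piv)+\lambda B_a(\omega_0)$. By \eqref{eq:two}, the intensity $m_u$ of added trajectories that visit at time $u$ is at most $CM^2(1+|u-a|)^{6/5-d/2}$. So $\sum_um_u^2\le\Upsilon$.

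Now use the lower bound of Lemma~\ref{lem:add} for the two copies, and then its upper bound for $\omega_\times$:
\begin{align*}
\PP[F_-\mid g]\,\PP[F_+\mid g]
&\ge e^{-\Upsilon}\,\E\big[\one_{F^a}(\omega_0)\,e^{-\lambda\mu_\times(\Piv)}e^{-\lambda B_a(\omega_0)}\,\big|\,g\big]\\
&\ge e^{-\Upsilon}\,\E\big[\one_{F^a}(\omega)\,e^{-\lambda B_a(\omega_0)}\,\big|\,g\big].
\end{align*}
On $\{\omega\in F^a\}$ we have $B_a(\omega_0)\le B_a(\omega)$. Finally, average over $g$. The two factors on the left depend on disjoint sets of increments of $g$, and their means are at most $Z_a$ and $Z_{t-a}$.
\end{proof}

Most choices of $a$ are good, by the following deterministic statement. Sums over $a$ are restricted to those $a\in\mathcal I$ for which $F^a$ holds.

\begin{lemma}\label{lem:choose}
Let $M$ be large in terms of $\eps$. On $G$, the event $F^a$ holds for at least three quarters of the $a\in\mathcal I$, and $\sum_aB_a\le Ct\Psi(t)$.

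Suppose in addition that $d\le4$, that \eqref{eq:charge} holds with a tolerance $\eps_1\le1$, and that $\mu(\Piv)\le(q+\eps_1)t$. Then
\[
\sum_a\Big(B_a-q^2\big(2\Psi(t/2)-\Psi(t)\big)\Big)_+\le(C\sqrt{\eps_1}+o(1))\,t\Psi(t).
\]
\end{lemma}
\begin{proof}
Each time $u$ rules out at most $2(v_u/M)^{10}$ values of $a$, so \eqref{eq:moments} gives the first claim.

Split $B_a$ according to the first and last pivotal times $i\le a<j$. By \eqref{eq:two}, the pair $(i,j)$ contributes at most $v_iv_jp_{j-i}(0)$, and it does so for at most $j-i$ values of~$a$. Since $2v_iv_j\le v_i^2+v_j^2$, we get $\sum_aB_a\le\Psi(t)\sum_uv_u^2\le Ct\Psi(t)$.

For the last claim let $n=\ell_0\log t$. A given pair has $a-i\le n$ or $j-a\le n$ for at most $\min\{j-i,3n\}$ values of~$a$. So these terms contribute at most $Ct\Psi(3n)=o(t\Psi(t))$ in total.

For the remaining terms, $R_u^a=R$ at all times $u\le i$ and $u\ge j$. By the Markov property of $\mu$, the pair then contributes at most $Q_i^-Q_j^+p_{j-i}(0)$. Partition $[1,t]$ into intervals with lengths between $\ell_0$ and $2\ell_0$. Let $\bar Q_u^\pm$ be the average of $Q^\pm$ over the interval containing~$u$. Since $\ell_0=o(n)$, the remaining part of $B_a$ is at most
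\[
(1+o(1))\sum_{1\le i\le a<j\le t}\bar Q_i^-\bar Q_j^+\,p_{j-i}(0).
\]
Here $\bar Q_i^-\bar Q_j^+\le q^2+\xi_i^-+\xi_j^+$, where $\xi_u^\pm=|(\bar Q_u^\pm)^2-q^2|$. The term $q^2$ is multiplied by
\[
\sum_{1\le i\le a<j\le t}p_{j-i}(0)=\Psi(a)+\Psi(t-a)-\Psi(t)\le2\Psi(t/2)-\Psi(t).
\]
After summing over $a$, the $\xi$ terms contribute at most $2\Psi(t)\sum_u(\xi_u^-+\xi_u^+)$. Now $\bar Q_u^\pm\ge q-\eps_1$ and $\sum_u\bar Q_u^\pm\le(q+\eps_1)t$, so $\sum_u|\bar Q_u^\pm-q|\le3\eps_1t$. Also $\sum_u(\bar Q_u^\pm+q)^3\le Ct$, by \eqref{eq:moments}. Cauchy--Schwarz gives $\sum_u\xi_u^\pm\le C\sqrt{\eps_1}\,t$.
\end{proof}

We use the two lemmas as follows. Suppose that, on an event $G'$, at least half of the $a\in\mathcal I$ satisfy both $F^a$ and $B_a\le B$. Then some fixed $a$ does so with probability at least $\PP[G']/2$. Lemma~\ref{lem:cut} and the monotonicity of $\Delta$ give
\begin{equation}\label{eq:recursion}
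2\Delta\big(\lfloor(\tfrac12-\eps)t\rfloor\big)\le-\log\big(\PP[G']/\rho^t\big)+\lambda B+\Upsilon+\log2.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pro:lower}]
(i) Take $\eps=1/6$, $G'=G$ and $B=C\Psi(t)$. With Lemma~\ref{lem:truncate}, \eqref{eq:recursion} yields $2\Delta(t)\le\Delta(3t)+C\Psi(t)$ for large~$t$. Iterate this inequality. We have $\Psi(3^kt)\le C3^{k/2}\Psi(t)$ with $\sqrt3<2$, and $2^{-k}\Delta(3^kt)\to0$ by Lemma~\ref{lem:truncate}. Hence $\Delta(t)\le C\Psi(t)$.

(ii) Let $\lambda_*$ be the intensity of interest and $q=\gamma'(\lambda_*+)$. We indicate the intensity by a subscript. Given $\eps$, choose $\eps_1$ so small that the last bound in Lemma~\ref{lem:choose} is at most $\eps\Psi(t)|\mathcal I|/4$. Then choose a large constant $H$, and set $\eps_2=\min\{\eps_1/2,\eps/H\}$. Take $\delta_0$ small and $\lambda\in[\lambda_*,\lambda_*+\delta_0]$, so that $G$ can be defined with tolerance $\eps_2$ in \eqref{eq:charge}. Put
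\[
G'=G\cap\{\mu(\Piv)\le(q+\eps_1)t\},\qquad\delta=H\Psi(t)/t.
\]
By Lemma~\ref{lem:choose}, \eqref{eq:recursion} holds with $B=q^2(2\Psi(t/2)-\Psi(t))+\eps\Psi(t)$.

To bound $\PP_\lambda[G']$ from below, we raise the intensity by~$\delta$. Lemma~\ref{lem:add} gives
\[
\PP_{\lambda+\delta}[F]\le\E_\lambda\big[\one_Fe^{-\delta\mu(\Piv)}\big]\le e^{-(q-\eps_2)\delta t}\,\PP_\lambda[G']+\rho^te^{-(q+\eps_1)\delta t}+\rho^te^{-R\Psi(t)},
\]
where $\rho=\rho(\lambda)$. By Lemmas~\ref{lem:slope} and~\ref{lem:truncate}, the left side is at least
\[
\rho^t\exp\big(-(q+\eps_2)\delta t-\Delta_{\lambda+\delta}(t)-o(\Psi(t))\big).
\]
Part (i) shows that the last two terms on the right are negligible in comparison, provided $H\eps_1$ is a large enough constant. Thus
\[
-\log\big(\PP_\lambda[G']/\rho^t\big)\le\Delta_{\lambda+\delta}(t)+3\eps\Psi(t).
\]
Since $\Upsilon=o(\Psi(t))$ for $d=3,4$, we obtain, for large $t$ and all $\lambda\in[\lambda_*,\lambda_*+\delta_0]$,
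\[
2\Delta_\lambda\big(\lfloor(\tfrac12-\eps)t\rfloor\big)\le\Delta_{\lambda+\delta}(t)+\lambda q^2\big(2\Psi(t/2)-\Psi(t)\big)+C\eps\Psi(t).
\]
Define
\[
\Lambda=\lim_{\delta_0\downarrow0}\ \limsup_{t\to\infty}\ \sup_{\lambda_*\le\lambda\le\lambda_*+\delta_0}\frac{\Delta_\lambda(t)}{\Psi(t)},\qquad\theta=\lim_{t\to\infty}\frac{\Psi(t/2)}{\Psi(t)}\in\{2^{-1/2},1\}.
\]
By (i), $\Lambda$ is finite. Letting $t\to\infty$, $\delta_0\to0$ and $\eps\to0$ in turn gives $2\theta\Lambda\le\Lambda+\lambda_*q^2(2\theta-1)$. Hence $\Lambda\le\lambda_*q^2$.
\end{proof}

%######################################################################
\section{Upper bound on the tail}\label{sec:upper}

It remains to prove that $\Delta(t)\ge(\lambda q^2-o(1))\Psi(t)$ for $d=3,4$. The intensity is now fixed, so we may let the tolerance in \eqref{eq:charge} tend to zero slowly. We write $\PP_F$ and $\E_F$ for conditioning on~$F$. We know that $\PP[F]\ge\rho^te^{-C\Psi(t)}$.

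The first lemma measures the gain from thinning the trajectories. The second controls the motion of the conditioned target.

\begin{lemma}\label{lem:thin}
Fix $g$, and let $\phi$ be a function on trajectories with $0\le\phi\le1/2$. Let $\PP^\phi$ refer to the intensity $\lambda(1-\phi)\mu$, and let $\mathcal V$ be the set of trajectories that visit during $[1,t]$. Then
\[
\log\PP^\phi[F\mid g]\ge\log\PP[F\mid g]+\lambda\,\E_F\Big[\int_{\Piv}\phi\,d\mu\,\Big|\,g\Big]-\lambda\int_{\mathcal V}\phi^2\,d\mu.
\]
\end{lemma}
\begin{proof}
On the trajectories in $\mathcal V$, the density of $\PP^\phi$ with respect to $\PP$ is $e^{\lambda\int_{\mathcal V}\phi}\prod_w(1-\phi(w))$. By Jensen's inequality, $\log(\PP^\phi[F\mid g]/\PP[F\mid g])$ is at least the mean of the logarithm of this density given $F$ and~$g$. By the Mecke formula, that mean is
\[
\lambda\int_{\mathcal V}\phi\,d\mu+\lambda\,\E_F\Big[\int_{\mathcal V\setminus\Piv}\log(1-\phi)\,d\mu\,\Big|\,g\Big].
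\]
Now use $\phi+\log(1-\phi)\ge-\phi^2$ and $-\log(1-\phi)\ge\phi$.
\end{proof}

\begin{lemma}\label{lem:gauss}
If $\mathcal B$ is a nonnegative quadratic form in the increments of $g$, then $\E[\one_Fe^{\mathcal B}]\le\rho^t\,\E[e^{\mathcal B}]$.
\end{lemma}
\begin{proof}
Tilting by the exponential of a linear form gives the target a deterministic drift. The drift inserts translations, which are unitary, between the factors $K_{A_R}$. So the inequality holds for linear forms. Finally, $e^{\mathcal B}$ is a Gaussian average of exponentials of linear forms.
\end{proof}

\subsubsection*{Three dimensions}
Let $\ell=\lfloor t^{0.7}\rfloor$ and $n=t^{0.98}$. As $\Delta$ is monotone, we may assume that $t=k\ell$ for an integer~$k$. The \emph{blocks} are the intervals $I_a=((a-1)\ell,a\ell]$, $1\le a\le k$. By translation invariance we may start the target at a uniform point of $[0,1]^3$.

\step{Step 1: a coarse path.}
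If $\sigma>0$, apply Lemma~\ref{lem:gauss} to
\[
\mathcal B=(2\sigma\ell)^{-2}\sum_a\sum_{u\in I_a}|g_u-g_{(a-1)\ell}|^2,
\]
for which $\E[e^{\mathcal B}]\le C^k$. It shows that $\mathcal B\le\sqrt t\log t$ with $\PP_F$-probability $1-o(1)$. Also $\max_u|g_u|\le t^2$ with $\PP_F$-probability $1-o(1)$. Rounding the points $g_{(a-1)\ell}$ to $\Z^3$ then has at most $t^{Ck}$ outcomes. By Cauchy--Schwarz, there are deterministic points $c_1,\dots,c_k$ such that the event
\[
\mathcal A=\Big\{\sum_a\sum_{u\in I_a}|g_u-c_a|\le t^{1.46},\ \ |g_t|\le t^2\Big\}
\]
satisfies $\PP[F\cap\mathcal A]\ge t^{-Ck}\PP[F]=e^{-o(\sqrt t)}\PP[F]$. This is trivially true when $\sigma=0$.

\step{Step 2: the thinning profiles.}
Let $\alpha=C_0n^{-1/2}$ and $\tilde p=(1-\alpha)p_\ell$. For $1\le a\le k$ put
\[
f_a=\ell\,p_n(\cdot-c_a),\qquad h_a=\sum_{m\ge0}\tilde p^{\,m}f_a.
\]
Set $h_0=h_{k+1}=0$ and $\zeta_j=q(h_j-h_{j+1})$ for $0\le j\le k$. We have $h_a\le Cn^{-1/2}$ whatever the value of $\alpha$, so we can fix $C_0$ such that $|\zeta_j|\le\alpha$. Note that $k\alpha=O(t^{-0.19})$. Define
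\[
\chi_a^-=h_a-\sum_{1\le i<a}\tilde p^{\,a-1-i}f_i,\qquad\chi_a^+=h_a-\sum_{a<j\le k}\tilde p^{\,j-a-1}f_j.
\]
These satisfy $|\chi_a^\pm|\le Cn^{-1/2}$ and $|\nabla\chi_a^\pm|\le C/n$. Since $(1-\tilde p)h_a=f_a$, summation by parts gives
\begin{gather}
\sum_{0\le i<a}\tilde p^{\,a-1-i}\zeta_i=-q\chi_a^-,\qquad\sum_{a\le j\le k}\tilde p^{\,j-a}\zeta_j=q\chi_a^+,\label{eq:parts}\\
\mathcal Q:=\frac12\sum_{i,j=0}^k\langle\zeta_i,\tilde p^{\,|i-j|}\zeta_j\rangle=q^2\sum_a\langle f_a,\chi_a^-\rangle=q^2\ell\sum_a(p_n\chi_a^-)(c_a).\notag
\end{gather}
Explicitly,
\[
\chi_a^-(c_a)=\ell\sum_{m\ge0}(1-\alpha)^m\Big[p_{n+m\ell}(0)-\one\{m<a-1\}\,p_{n+m\ell}(c_a-c_{a-1-m})\Big].
\]
Each bracket is nonnegative, and likewise for $\chi_a^+(c_a)$. Both $p_v(0)$ and $p_v(0)-p_v(x)$ decrease in $v$, as their Fourier representations show. Therefore $(p_n\chi_a^-)(c_a)\le\chi_a^-(c_a)$. Put $\mathcal S=\ell\sum_a\chi_a^-(c_a)$, which by symmetry also equals $\ell\sum_a\chi_a^+(c_a)$. Keeping only the terms with $m\ge a-1$ for the second bound, we get
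\begin{equation}\label{eq:S}
\mathcal Q\le q^2\mathcal S,\qquad\mathcal S\ge\ell\sum_{m\ge0}\min\{(m+1)\ell,t\}(1-\alpha)^mp_{n+m\ell}(0)=(1-o(1))\Psi(t).
\end{equation}

\step{Step 3: the operator bound.}
The Weyl operator $W(\zeta)$, defined by
\[
W(\zeta)\ev_h=e^{-\lambda\langle\zeta,h\rangle-\lambda\|\zeta\|^2/2}\,\ev_{h+\zeta},
\]
preserves inner products. Let $b=\sqrt{1-\alpha}$, and consider the contractions $M_j=\Gamma(b)W(\zeta_j)\Gamma(b)$. They satisfy
\[
M_j\ev_h=e^{-\lambda\|\zeta_j\|^2/2}\,e^{-\lambda\langle b\zeta_j,h\rangle}\,\ev_{(1-\alpha)h+b\zeta_j}.
\]
Thus, up to a constant factor, $M_j$ acts on densities by the following weighted transition, as one checks on the $\ev_h$. Each node is deleted with probability $\alpha$, and new nodes are inserted with intensity $\alpha\lambda$. A node deleted at $x$ carries the weight $1-b\zeta_j(x)/\alpha$, and a node inserted at $x$ carries the weight $1+b\zeta_j(x)/\alpha$. All weights are nonnegative.

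Apply $M_j$ just after time $j\ell$, for $0\le j\le k$, starting and ending with the constant function~$1$. Without constraints the total weight is
\[
\langle1,M_k\Gamma(p_\ell)M_{k-1}\cdots\Gamma(p_\ell)M_01\rangle=e^{-\lambda\mathcal Q}.
\]
After we normalize by this weight, the nodes form a Poisson process, whose law we call $\PP^\zeta$. For $0\le i<j\le k$, trajectories present during $(i\ell,j\ell]$ have intensity $\lambda\,\mathsf w_{ij}\,\mu$, where
\[
\mathsf w_{ij}(w)=\big(\alpha_i+b\zeta_i(w_{i\ell})\big)(1-\alpha)^{j-i-1}\big(\alpha_j-b\zeta_j(w_{j\ell})\big).
\]
Here $\alpha_0=\alpha_k=1$, and $\alpha_j=\alpha$ otherwise.

To impose the constraints we keep track of the target, and work in $L^2(dx\otimes\pi)$. The $M_j$ are still contractions. The analogue $\hat K$ of $K_A$ has norm at most~$\rho$. Indeed, in coordinates relative to the target, Minkowski's inequality bounds the $L^2(dx)$ norm of $\hat K\Phi$ by $K_A$ applied to the $L^2(dx)$ norm of~$\Phi$. So each block contributes an operator of norm at most $\rho^{\ell-1}$. Taking the indicators of $[0,1]^3$ and of $\{|x|\le t^2\}$ as the initial and final vectors, we find
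\begin{equation}\label{eq:weyl}
e^{-\lambda\mathcal Q}\,\E\big[\one_{\mathcal A}\,\PP^\zeta[F\mid g]\big]\le Ct^3\rho^{t-k}.
\end{equation}

\step{Step 4: comparison with a thinning.}
Fix $g\in\mathcal A$. Let $\mathcal V_a$ be the set of trajectories that visit during $I_a$, and let $\mathcal X$ be the set of those that belong to two or more of the $\mathcal V_a$. By \eqref{eq:cross},
\[
\sum_a\mu(\mathcal V_a\cap\mathcal X)\le2kV^2\Psi(\ell)=t^{0.65+o(1)}.
\]
Define
\[
\phi_a=bq\big(\chi_a^-(c_a)+\chi_a^+(c_a)\big)\in[0,Cn^{-1/2}].
\]
Let $\phi=\phi_a$ on $\mathcal V_a\setminus\mathcal X$, and $\phi=0$ elsewhere. We claim that
\begin{equation}\label{eq:traces}
\PP^\zeta[F\mid g]\ge e^{-o(\sqrt t)}\,\PP^\phi[F\mid g].
\end{equation}
The \emph{trace} of a node is the list of times and positions of its visits. The event $F$ is a decreasing function of the Poisson process of nonempty traces. So it suffices to show that the intensities of traces under $\PP^\zeta$ and $\PP^\phi$ differ by $o(\sqrt t)$ in total variation.

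We have $\mathsf w_{0k}=1+O(k\alpha)$, and the other $\mathsf w_{ij}$ sum to $O(k\alpha)$. So the trajectories in $\mathcal X$ contribute a difference of at most $Ck\alpha\,\mu(\mathcal X)\le t^{0.46+o(1)}$.

On $\mathcal V_a\setminus\mathcal X$ the two weights to be compared are $\mathsf w_a=\sum_{i<a\le j}\mathsf w_{ij}$ and $1-\phi_a$. Both are $1+O(k\alpha)$. At a further total cost of $t^{0.46+o(1)}$, we may therefore compare them on all of $\mathcal V_a$, recording only the trace in~$I_a$. We may then replace $\mathsf w_a$ by its conditional expectation given the positions of $w$ during $[(a-1)\ell,a\ell]$. By \eqref{eq:parts}, this equals
\[
\big(1-bq\,\chi_a^-(w_{(a-1)\ell})\big)\big(1-bq\,\chi_a^+(w_{a\ell})\big).
\]
It differs from $1-\phi_a$ by at most $Cn^{-1}(1+|w_{(a-1)\ell}-c_a|+|w_{a\ell}-c_a|)$. Integrating over $\mathcal V_a$ and summing over $a$ gives at most
\[
\frac{CV}n\sum_a\sum_{u\in I_a}\big(R+\sqrt\ell+|g_u-c_a|\big)\le t^{0.48+o(1)}.
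\]
This proves \eqref{eq:traces}.

\step{Step 5: conclusion.}
We have $\int_{\mathcal V}\phi^2\,d\mu\le CVt/n=o(\sqrt t)$. Since $\ell\ge\ell_0$, on $G$ we also have
\[
\int_{\Piv}\phi\,d\mu\ge\sum_a\phi_a\big(Q(I_a)-2V^2\Psi(\ell)\big)\ge(q-o(1))\,\ell\sum_a\phi_a=(2q^2-o(1))\,\mathcal S.
\]
Moreover $\PP[G\mid F\cap\mathcal A]\to1$. Insert \eqref{eq:traces} and Lemma~\ref{lem:thin} into \eqref{eq:weyl}, and apply Jensen's inequality to $g$ under $\PP[\,\cdot\mid F\cap\mathcal A]$. The result is
\[
-\log\big(\PP[F\cap\mathcal A]/\rho^t\big)\ge\lambda(2q^2-o(1))\,\mathcal S-\lambda\mathcal Q-o(\sqrt t).
\]
By Step~1 and Lemma~\ref{lem:truncate}, the left side is $\Delta(t)+o(\sqrt t)$. Now \eqref{eq:S} gives $\Delta(t)\ge(\lambda q^2-o(1))\Psi(t)$, which completes the case $d=3$.

\subsubsection*{Four dimensions}
The correction is now too small to pay for fixing a coarse path. We use the following proposition instead, and prove it at the end of the section.

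\begin{proposition}\label{pro:sub}
If $d=4$, then $\displaystyle\sum_{u=1}^t\frac1u\,\E_F\min\Big\{1,\frac{|g_u-g_0|}{\sqrt u}\Big\}=o(\log t)$.
\end{proposition}

Let $n=\ell_0^3$, so that $\log n=o(\log t)$, and put $h=q\int_n^tp_v\,dv$. Then $0\le h\le C/n$ and
\[
\|h\|_2^2\le q^2\int_{2n}^{2t}v\,p_v(0)\,dv\le(q^2+o(1))\Psi(t).
\]
Define $\phi$ by
\[
1-\phi(w)=\big(1-h(w_0-g_0)\big)\big(1-h(w_{t+1}-g_{t+1})\big).
\]
Given $g$, weighting by $\ev_{-h}(X_0)\,\ev_{-h}(X_{t+1})$ turns $\PP$ into $\PP^\phi$, multiplied by the factor $\exp(2\lambda\int h-\lambda\int\phi\,d\mu)\ge1$. Hence
\[
\E\big[\PP^\phi[F\mid g]\big]\le\langle\ev_{-h},SK_{A_R}^tS\,\ev_{-h}\rangle\le\rho^te^{\lambda\|h\|_2^2}.
\]
Also $\int_{\mathcal V}\phi^2\,d\mu\le CVn^{-1}\log t=o(1)$. So Lemmas~\ref{lem:thin} and~\ref{lem:truncate} and Jensen's inequality give
\begin{equation}\label{eq:four}
\Delta(t)\ge\lambda\,\E_F\int_{\Piv}\phi\,d\mu-(\lambda q^2+o(1))\Psi(t).
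\end{equation}

We have $\phi(w)\ge(1-o(1))(h(w_0-g_0)+h(w_{t+1}-g_{t+1}))$. The two terms contribute equally, by time reversal. By \eqref{eq:last}, the integral of the first over $\Piv$ is
\[
\sum_u\int(p_uh)(y-g_0)\,Q_u^+(dy)\ \ge\ q\sum_{u\ge n}\psi_u\int e^{-|y-g_0|^2/(2s^2u)}\,Q_u^+(dy),\qquad\psi_u=\int_{n+u}^{t+u}p_v(0)\,dv.
\]
Note that $\psi_u\le C/u$ and $\sum_{n\le u\le t}\psi_u\sim\Psi(t)$.

By Lemma~\ref{lem:gauss}, with $\PP_F$-probability $1-o(1)$ the event $G$ holds and no step of $g$ is longer than $\log t$. Partition $[n,t]$ into intervals with lengths between $\ell_0$ and $2\ell_0$. Within each of them, $\psi_u$ varies by a factor $1+o(1)$, and the cubes $D_u$ lie in a set of diameter $o(\sqrt n)$. So, by \eqref{eq:charge}, the last display is at least
\[
(q^2-o(1))\sum_{n\le u\le t}\psi_u\,e^{-2|g_u-g_0|^2/(s^2u)}.
\]
By Proposition~\ref{pro:sub}, this has mean $(q^2-o(1))\Psi(t)$. Hence $\E_F\int_{\Piv}\phi\,d\mu\ge(2q^2-o(1))\Psi(t)$, and \eqref{eq:four} gives $\Delta(t)\ge(\lambda q^2-o(1))\Psi(t)$. This completes the proof of Theorem~\ref{thm:main}, apart from Proposition~\ref{pro:sub}.

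\subsubsection*{Proof of Proposition~\ref{pro:sub}}
Assume $\sigma>0$. We first show that the conditioned chain is almost reversible, so that at some scale the target is almost a martingale. On the other hand, the current configuration is depleted wherever the target is going to be, and so it predicts the target's motion. These two facts are compatible only if the target hardly moves.

Since $\PP[F]\ge\rho^tt^{-C}$, Lemma~\ref{lem:gauss} gives $\E_F\exp(|g_{u+n}-g_u|^2/(4\sigma^2n))\le t^C$. Hence
\begin{equation}\label{eq:fourth}
\E_F|g_{u+n}-g_u|^4\le C(n\log t)^2.
\end{equation}
Under $\PP_F$, the past and the future (configurations and increments of $g$) are conditionally independent given~$X_u$. Let $\kappa^\pm_{u,n}$ be the conditional law of $g_{u\pm n}-g_u$ given~$X_u$, and let $b^\pm_{u,n}$ be its mean. Put
\[
\mathsf v_{u,n}=\int|y|^2\,d(\kappa^+_{u,n}+\kappa^-_{u,n}),\qquad\mathsf h_{u,n}^2=\int\Big(\sqrt{d\kappa^+_{u,n}}-\sqrt{d\kappa^-_{u,n}}\Big)^2.
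\]
Cauchy--Schwarz gives $|b^+_{u,n}-b^-_{u,n}|\le\mathsf h_{u,n}\sqrt{2\mathsf v_{u,n}}$.

\step{Step 1: approximate reversibility.}
Let $K=\one_{A_R}P\one_{A_R}$, $\rho'=\rho e^{1/t}$ and $f=\sum_{k\ge0}(K/\rho')^k\one_{A_R}$. Then $\|f\|\le2t$, and on $A_R$ we have $f\ge1$ and $Kf=\rho'(f-1)$. Define a new chain on $A_R$ as follows. From $\omega$, it makes a step of the original chain to $\omega'$, together with the increment of $g$, with weight $f(\omega')/(\rho'f(\omega))$. With the remaining probability $1/f(\omega)$, nothing moves. This chain is reversible for $f^2\pi$. Its stationary law $\widetilde{\PP}$ on the times $1,\dots,t$ satisfies
\[
\PP_F\le\frac{\|f\|^2(\rho')^{t-1}}{\PP[F]}\,\widetilde{\PP}\le t^C\,\widetilde{\PP}.
\]
So the relative entropy of $\PP_F$ with respect to $\widetilde{\PP}$ is at most $C\log t$. Apply the chain rule for relative entropy, forwards and backwards in time. The squared Hellinger distance is at most the relative entropy, and the forward and backward kernels of $\widetilde{\PP}$ coincide. We obtain deterministic numbers $\eta_v\ge0$ with
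\begin{equation}\label{eq:hell}
\sum_v\eta_v\le C\log t,\qquad\E_F\,\mathsf h_{u,n}^2\le\sum_{|v-u|\le n}\eta_v.
\end{equation}

\step{Step 2: a martingale scale.}
Fix $\delta,\eps>0$, and let $L\in[t^\delta,t/4]$ be a power of two. All estimates below are uniform in~$L$. Write $\Eb$ for $\E_F$ averaged over $u\in[L,2L)$, and put $y_n=g_{u+n}-g_u$. Let $1\le n\le2L^{1/10}$. By \eqref{eq:fourth}, shifting $u$ by at most $L^{1/5}$ changes $\Eb|y_n|^2$ and $\Eb|b^+_{u,n}|^2$ by only $O(L^{-1/2})$.

Let $x_u=|y_n|^2/(4\sigma^2n)$ and fix $\beta\in(0,1]$. Take $N$ values of $u$ that are congruent modulo~$n$. Expanding the product and using Lemma~\ref{lem:gauss}, we get
\[
\E\Big[\one_F\prod_u(1+\beta e^{x_u})\Big]\le\rho^t(1+4\beta)^N.
\]
Jensen's inequality then gives $\Eb\log(1+\beta e^{x_u})\le4\beta+o(1)$. Consequently $\mathsf D(n):=\Eb|y_n|^2/n$ is bounded, and
\begin{equation}\label{eq:UI}
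\Eb\big[x_u\one\{x_u>2\log(1/\beta)\}\big]\le8\beta+o(1).
\end{equation}

By conditional independence,
\[
\E_F|g_{u+n}-g_{u-n}|^2=\E_F\,\mathsf v_{u,n}-2\,\E_F[b^+_{u,n}\cdot b^-_{u,n}].
\]
By \eqref{eq:fourth} and \eqref{eq:hell}, replacing $b^-$ by $b^+$ costs at most $C\,\Eb[\mathsf v_{u,n}\mathsf h_{u,n}]=O(nL^{-1/3})$ on average. So, for $n\le L^{1/10}$,
\[
n^{-1}\,\Eb|b^+_{u,n}|^2\le\mathsf D(n)-\mathsf D(2n)+O(L^{-1/3}).
\]
The right side telescopes along powers of two. Thus the numbers $a_i=(2^{-i}\Eb|b^+_{u,2^i}|^2)^{1/2}$, for $2^i\le L^{1/10}$, have a bounded sum of squares. By Young's inequality, so do the numbers $a_k'=\sum_{i\le k}2^{(i-k)/2}a_i$. We can therefore pick $m'=2^k\in[L^{1/20},L^{1/10}]$ with $a'_k=o(1)$. Use the identity $b^+_{u,n+n'}=b^+_{u,n}+\E_F[b^+_{u+n,n'}\mid X_u]$ along the binary expansion of~$n$. This gives
\begin{equation}\label{eq:mart}
\Eb|b^+_{u,n}|^2=o(m')\qquad\text{uniformly for }n\le m'.
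\end{equation}

\step{Step 3: the configuration predicts the motion.}
Let $m=m'/H$, where $H$ is a large constant, and put $\zeta(x)=m\,x\,p_m(x)$. Then
\[
(p_j\zeta)(x)=\frac{m^2}{m+j}\,x\,p_{m+j}(x),\qquad|p_j\zeta|\le\frac{Cm^2}{(m+j)^{5/2}},\qquad|\nabla p_j\zeta|\le\frac{Cm^2}{(m+j)^3}.
\]
Define
\[
\chi_u=\sum_{x\in X_u}\zeta(x),\qquad\Theta_u=\int_{\Piv}\zeta(w_u-g_u)\,d\mu.
\]
As $\int\zeta=0$, the Mecke formula gives $\E_F[\chi_u\mid g]=-\lambda\,\E_F[\Theta_u\mid g]$.

Let $\ell=\lceil\ell_0\rceil=t^{o(1)}$, and for $j\in\ell\Z$ let $I_j=(u+j-\ell,u+j]$. We claim that
\begin{equation}\label{eq:Theta}
\Theta_u=\sum_{j\in\ell\Z,\ |j|\le L^{1/5}}Q(I_j)\,(p_{|j|}\zeta)(y_j)+o(\sqrt m)\qquad\text{in }L^2(\PP_F).
\end{equation}
To see this, add the contribution of the trajectories that are pivotal after time $u$ to the contribution of those pivotal at or before time~$u$. The double counting costs at most $\|\zeta\|_\infty V^2\Psi(t)=o(1)$. Expand the first part by the last pivotal time and the second by the first pivotal time, using \eqref{eq:last}. Times at distance more than $L^{1/5}$ from $u$ contribute at most $CVm^2L^{-3/10}=o(1)$. Within each $I_j$, replace the integrand by $(p_{|j|}\zeta)(y_j)$. By \eqref{eq:fourth} and the bounds on the derivatives of $p_j\zeta$, this costs $t^{o(1)}$ in total. Finally, replace the sums of the $Q^\pm$ by $Q(I_j)$. By \eqref{eq:Q}, this costs at most $CV^2\Psi(\ell)\ell^{-1}\sqrt m=o(\sqrt m)$.

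By \eqref{eq:moments} we have $\Eb\,Q(I_j)^2\le C\ell^2$, and so $\Eb|\Theta_u|^2\le Cm$. Two nonpivotal trajectories can together destroy $F$ only if they visit at a common time. The Mecke formula for pairs therefore gives
\[
\Eb|\chi_u|^2\le\lambda\|\zeta\|_2^2+\lambda^2\,\Eb|\Theta_u|^2+CV^2\sum_{j\ge0}\frac{m^3}{(m+j)^4}\le Cm.
\]
As $\chi_u$ is a function of $X_u$, \eqref{eq:mart} now yields
\[
-\lambda\,\Eb[y_{m'}\cdot\Theta_u]=\Eb[y_{m'}\cdot\chi_u]=\Eb[b^+_{u,m'}\cdot\chi_u]=o(m).
\]

Insert \eqref{eq:Theta} on the left, and note that $Q(I_j)$ is determined by the history up to time $u+j$. There are three kinds of terms.
\begin{itemize}
\item For $j\le0$ we may replace $y_{m'}$ by $b^+_{u,m'}$. By \eqref{eq:mart}, these terms total $o(m)$.
\item For $0<j\le m'$ we may replace $y_{m'}$ by $y_j+b^+_{u+j,m'-j}$. The second summand again contributes $o(m)$.
\item The terms with $j>m'$ total at most $C\sqrt{m'}\,m^2(m')^{-3/2}=Cm/H$ in absolute value.
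\end{itemize}
What remains is a sum of nonnegative terms:
\[
\sum_{j\in\ell\Z,\ 0<j\le m'}\frac{m^2}{m+j}\,\Eb\big[Q(I_j)\,|y_j|^2\,p_{m+j}(y_j)\big]\le Cm/H+o(m).
\]
On $G$ we have $Q(I_j)\ge q\ell/2$. So some $n\in[m/2,m]$ satisfies
\[
\Eb\big[m^{-1}|y_n|^2e^{-|y_n|^2/(2s^2m)}\big]\le C/H+o(1).
\]
In view of \eqref{eq:UI}, if $H$ is large enough in terms of $\eps$, then $\mathsf D(n)\le\eps$.

\step{Step 4: from scale $n$ to scale $L$.}
Choose a residue class modulo $n$ whose elements $u_j\in[L,2L)$ satisfy $\sum_j\E_F|\xi_j|^2\le\eps L$, where $\xi_j=g_{u_j+n}-g_{u_j}$. Write $b_j^\pm=b^\pm_{u_j,n}$. Then
\[
\xi_{j-1}+\xi_j=(\xi_j-b_j^+)+(\xi_{j-1}+b_j^-)+(b_j^+-b_j^-).
\]
The first terms on the right are martingale differences, and the second terms are martingale differences in reversed time. The third terms are controlled by Cauchy--Schwarz and \eqref{eq:hell}. Incomplete blocks at the two ends are negligible, by \eqref{eq:fourth}. Summing over $j$, we obtain
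\[
\E_F|g_v-g_L|\le C\sqrt{\eps L}\,\big(1+\sqrt{\eta(L)}\big)\quad\text{for }L\le v\le2L,\qquad\eta(L)=\sum_{L/2\le i\le3L}\eta_i.
\]
The $\eta(L)$ sum to at most $C\log t$ over the powers of two. Add these bounds over~$L$, using \eqref{eq:fourth} for the initial stretch of length at most $2t^\delta$. This gives
\[
\sum_{t^{2\delta}\le v\le t/4}v^{-3/2}\,\E_F|g_v-g_0|\le C\sqrt\eps\,\log t
\]
for large~$t$. The sum in the proposition is therefore at most $C(\delta+\sqrt\eps)\log t$. As $\delta$ and $\eps$ are arbitrary, the proof is complete.\qed

%######################################################################
\section{Some open questions}

\begin{enumerate}
\item What is the second-order behavior of the tail in the plane? Our arguments use transience throughout. We expect the answer to involve the correlation length of near-critical percolation.
\item Is $\gamma$ differentiable at every $\lambda>\lc$, and how does it behave as $\lambda\downarrow\lc$?
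\item Does Theorem~\ref{thm:main} hold when the graph is observed in continuous time? The upper bound $e^{-\gamma t}$ carries over, but the exact rate and its correction would need a separate argument.
\item In dimension four, is $e^{\gamma t}\,\PP[\tperc\ge t]$ asymptotic to a constant times a power of~$t$, or are there further logarithmic factors?
\end{enumerate}

%######################################################################
\appendix
\section{Standard results}

\topic{Harris's inequality and the Mecke formula}%
Let $\omega$ be a Poisson process of intensity~$\nu$. Decreasing events of $\omega$ are positively correlated~\cite[Chapter~20]{LP}. For nonnegative or integrable $f$,
\[
\E\sum_{x\in\omega}f(x,\omega)=\int\E f(x,\omega+\delta_x)\,\nu(dx),
\]
and the analogous formula holds for ordered pairs of distinct points~\cite[Chapter~4]{LP}.

\topic{Finner's inequality}%
Suppose that each of the nonnegative functions $f_1,\dots,f_m$ depends on a subset of a family of independent random variables, and that each variable is used by exactly $k$ of the functions. Then $\E\prod_jf_j\le\prod_j(\E f_j^k)^{1/k}$; see~\cite{Finner}.

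\topic{The Schur test}%
Let $T$ be a self-adjoint Markov operator. Suppose that $h\ge0$ is positive on an event $E$, and that $Th\le\theta h$ on~$E$. Then $\|\one_ET\one_E\|\le\theta$.

\begin{lemma}[Percolation in slabs]\label{lem:slab}
Let $d\ge3$ and $\lambda_0>\lc$. There are $\ell_1,\theta>0$ with the following property. Take a Poisson process of intensity $\lambda_0$ on $[0,\ell]\times\R^{d-1}$, where $\ell\ge\ell_1$, and add a node at any point $x$ of this slab. Then $x$ lies in an infinite component with probability at least~$\theta$.
\end{lemma}
\begin{proof}
Tanemura~\cite{Tanemura} proved the continuum version of the Grimmett--Marstrand theorem: for some $\ell_1$, the process on a slab of width $\ell_1$ almost surely has an infinite component. Choose a subslab of that width containing~$x$. A large box around $x$, spanning the subslab, meets an infinite component with probability at least $1/2$. With positive probability, every cell of a fine grid in the box contains a node. Harris's inequality combines the two events.
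\end{proof}

\end{document}
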